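\documentclass[oneside,11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\lsn}[1]{[\![#1]\!]}

\begin{document}

\title[Anomalous current fluctuations for XNOR spin chains]{Universality of subdiffusion and anomalous current fluctuations for XNOR spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nearest-neighbor spin exchange dynamics on $\Z$ that conserve the magnetization and the number of domain walls, known as XNOR processes. For arbitrary positive, local and reversible rates we prove the predicted dynamical exponent $4$ and the predicted anomalous laws of the spin current. At time $T$ the current is Gaussian of order $T^{1/4}$ in a magnetized Ising state, half-normal of order $T^{1/4}$ at a wall between opposite magnetizations, and M-Wright of order $T^{1/8}$ at zero magnetization. All three laws come from one space-time limit theorem, with convergence of moments, in which the initial profile is displaced rigidly by a fractional Brownian motion. The special case of constant rates gives three conjectures of Pozsgay. The main step is an invariance principle for a tracer in a non-gradient single file whose rates depend on a frozen sequence of colors.
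\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The XNOR process}
This paper establishes, in Theorem \ref{TMain} and Corollaries \ref{CCur} and \ref{CCor}, the scaling limit of the XNOR process. This is a chain of $\pm1$ spins in which two neighbors may be exchanged only when the two spins flanking them agree. We allow all positive, local and reversible exchange rates, and show that they influence the limit through a single amplitude.

\subsubsection{Background and literature}
With constant rates, the process is equivalent to the diffusing dimers of Menon, Barma and Dhar \cite{MBD}, who identified its infinitely many conservation laws. Singh, Ware, Vasseur and Friedman \cite{SWVF} found that random circuits with the XNOR constraint transport spin subdiffusively, with dynamical exponent $4$. Feldmeier, Witczak-Krempa and Knap \cite{FWK} explained this by the motion of a tracer in a single file. They derived the profile of the spin correlations, and argued that the same behavior is shared by generic systems with a conserved spin pattern.

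The current in such systems can be far from Gaussian. Gopalakrishnan, Morningstar, Vasseur and Khemani \cite{GMVK} obtained a half-normal law at a domain wall and a mixture of Gaussians at zero magnetization for the folded XXZ chain. They argued that these laws carry over to stochastic XNOR dynamics. The mixture, now called the M-Wright law, has been derived exactly for a cellular automaton \cite{KSPIP} and for solvable quantum chains \cite{FIKYS,IKFS}.

For the XNOR process with constant rates and Bernoulli initial data, Pozsgay \cite{Poz} formulated three conjectures with explicit amplitudes. He also released a companion manuscript with an AI-generated candidate proof, which he describes as unverified. We have not used that manuscript.

Constant rates are special, because the tracer is then a tagged particle of the symmetric simple exclusion process. Its $T^{1/4}$ fluctuations are well understood \cite{Arr,RV,DMF,PS,JL}, and the case of particle-dependent constant rates was treated in \cite{GJ}. For general rates the associated particle system is not of gradient type, and it evolves in a random environment given by the conserved pattern. To our knowledge, none of the predictions above had been proved in that setting.

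\subsubsection{Our main results}
For $s\in\{-1,1\}^{\Z}$ let $s^x$ be obtained by exchanging $s_x$ and $s_{x+1}$, and let $(\theta_xs)_y=s_{x+y}$. A \emph{rate function} is a strictly positive function $r$ of finitely many spins such that $r(s^0)=r(s)$ whenever $s_{-1}=s_2$. For example, any positive function of finitely many spins outside $\{0,1\}$ will do. The XNOR process has generator
\[
\mathcal Lf(s)=\sum_{x\in\Z}\one\{s_{x-1}=s_{x+2}\}\,r(\theta_xs)\,[f(s^x)-f(s)].
\]
Let $J(t)$ be the net number of $+$ spins that have moved from site $0$ to site $1$ by time $t$. The \emph{height function} is defined by
\[
h(0,t)=-2J(t),\qquad h(x,t)-h(x-1,t)=s_x(t),
\]
and by linear interpolation in $x$.

For $\alpha,\beta\in(0,1)$, an \emph{$(\alpha,\beta)$-chain} is a Markov chain on $\{-1,1\}$ that leaves $+$ with probability $\alpha$ and leaves $-$ with probability $\beta$. Its magnetization is $m=(\beta-\alpha)/(\alpha+\beta)$. The stationary chains are the Gibbs states of the nearest-neighbor Ising model. The Bernoulli measures are those with $\alpha+\beta=1$.

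We start the process as follows. The pair $(s_0,s_1)$ has an arbitrary law. Given this pair, $(s_x)_{x\ge1}$ is an $(\alpha_+,\beta_+)$-chain and $(s_{-x})_{x\ge0}$ is an independent $(\alpha_-,\beta_-)$-chain. We write $m_\pm$ for the two magnetizations, and call the state \emph{balanced} if
\begin{equation}\label{bal}
\alpha_-\beta_-=\alpha_+\beta_+=:a.
\end{equation}
Every Ising state is balanced, and so is every wall between an Ising state and its spin flip.

\begin{theorem}\label{TMain}
Fix a rate function $r$ and a balanced initial state. Let $\bar c_\pm\in[\min r,\max r]$ be the constants defined in Section \ref{S31}. Let $B$ be a fractional Brownian motion of Hurst index $1/4$ with
\begin{equation}\label{amp}
\E B_t^2=\frac{16\,a}{(1-a)\big(\bar c_-^{\,-1/2}+\bar c_+^{\,-1/2}\big)}\sqrt{\frac t\pi}.
\end{equation}
The following limits hold in distribution as $T\to\infty$, for locally uniform convergence in $(y,t)\in\R\times[0,\infty)$. All joint moments converge as well.
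\begin{enumerate}
\item Let $\Phi(z)=m_+z$ for $z\ge0$ and $\Phi(z)=m_-z$ for $z\le0$. Then
\[
T^{-1/4}h(yT^{1/4},tT)\implies\Phi(y-B_t).
\]
\item Suppose $m_-=m_+=0$, and set $\varsigma^2=a^{-1/2}-1$. Then
\[
T^{-1/8}h(yT^{1/4},tT)\implies\varsigma\,W(y-B_t),
\]
where $W$ is a standard two-sided Brownian motion independent of $B$.
\end{enumerate}
\end{theorem}

Setting $y=0$, and using that $-W(-\,\cdot)$ has the law of $W$, we obtain the current.

\begin{corollary}\label{CCur}
For every rate function and balanced state, the following hold as processes in $t$ and with all moments.
\begin{enumerate}
\item If $m_-=m_+=m$, then $T^{-1/4}J(tT)\implies\frac m2B_t$.
\item If $m_-=-m_+=m$, then $T^{-1/4}J(tT)\implies\frac m2|B_t|$.
\item If $m_-=m_+=0$, then $T^{-1/8}J(tT)\implies\frac\varsigma2W(B_t)$.
\end{enumerate}
\end{corollary}

When $r\equiv1$ we have $\bar c_\pm=1$. For Bernoulli data $a=(1-m^2)/4$, so that
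\[
\E B_1^2=\frac{8(1-m^2)}{(3+m^2)\sqrt\pi},\qquad\text{and }\ \varsigma=1\ \text{ when }m=0.
\]
The three statements at $t=1$ are then the three conjectures of \cite[Section 3]{Poz}. Note that the half-normal law does not require $r$ to be invariant under spin flip.

Theorem \ref{TMain} also identifies the spreading of spin correlations.

\begin{corollary}\label{CCor}
Start from an Ising state with zero magnetization. For every rate function and every $f\in C_c^\infty(\R)$,
\[
\lim_{T\to\infty}\sum_{x\in\Z}f(xT^{-1/4})\,\E[s_x(T)s_0(0)]=\varsigma^2\,\E f(B_1).
\]
\end{corollary}

We do not treat states that violate \eqref{bal}. There one expects the tracer to drift by an amount of order $\sqrt T$, which is a non-equilibrium problem.

\subsection{Single files in a frozen environment}
Adjacent equal spins form colored particles that never change their order. The height function is, up to a bounded error, a partial sum of their colors. This description is due to the works cited above, see especially \cite{MBD,FWK,Poz}. It reduces Theorem \ref{TMain} to two facts: one particle converges to $B$, and it becomes independent of the colors. For general rates both need proof, since the colors enter the jump rates. Our main technical result, Theorem \ref{TTr}, supplies them. It applies to any ergodic colors, with possibly different laws on the two half-lines.

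The proof follows Varadhan's non-gradient method \cite{Var,KL}. That method was extended to disordered lattice gases in \cite{FM,Qua}, and applied to equilibrium fluctuations in \cite{Cha,Fun}; see \cite{GYZ} for recent work on additive functionals. Our Lemma \ref{LClosed} is a version of Varadhan's theorem on closed forms, and its proof follows his scheme. We combine it with a compactness argument of two-scale type \cite{All,BMW}, which can be run on each half-line separately. The passage from averaged currents to a single current goes back to \cite{RV}.

\subsubsection*{Outline}
Section \ref{S2} defines the single file and relates it to the spin chain. Section \ref{S3} states Theorem \ref{TTr} and deduces Theorem \ref{TMain} and Corollary \ref{CCor}. Section \ref{S4} collects basic estimates. In Section \ref{S5} we prove Theorem \ref{TTr} assuming two key lemmas, which are established in Section \ref{S6}.

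\section{Two stochastic models}\label{S2}

\subsection{The colored single file}\label{S21}
Let $\mathcal A$ be a finite set and $\Omega=\Z_{\ge0}^{\Z}\times\mathcal A^{\Z}$. In a configuration $(\eta,\sigma)$, particle $k$ has color $\sigma_k$, and $\eta_k$ is the gap between particles $k$ and $k+1$. For a function $f$ on $\Omega$ we put
\[
f_k(\eta,\sigma)=f(\eta_{\cdot+k},\sigma_{\cdot+k}).
\]
We call $f$ \emph{local} if it is bounded and depends on finitely many coordinates. Let $\delta_i$ be the unit vector at $i$, and define the commuting operators
\[
U_if(\eta,\sigma)=f(\eta+\delta_i,\sigma),\qquad\partial_i=U_i-I,\qquad\nabla_k=U_{k-1}-U_k=\partial_{k-1}-\partial_k.
\]

Fix $\kappa\ge1$, $R\ge1$ and a function $c:\Omega\to[\kappa^{-1},\kappa]$ that depends only on $\sigma_i$ and $\min(\eta_i,R)$ for $|i|\le R$. The colors never change. For each $k$ and each $\xi\in\Z_{\ge0}^\Z$, the transition $\xi+\delta_k\to\xi+\delta_{k-1}$ and its reverse both occur at rate $c_k(\xi,\sigma)$. We call them a right step and a left step of particle $k$. If $Q_k(t)$ is the number of right steps minus the number of left steps up to time $t$, then
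\begin{equation}\label{cons}
\eta_k(t)-\eta_k(0)=Q_{k+1}(t)-Q_k(t).
\end{equation}

Fix $a\in(0,1)$. Let $\nu$ be the law of independent gaps with $\nu(\eta_i=n)=(1-a)a^n$. Their mean and variance are
\[
\rho=\frac a{1-a},\qquad\chi=\rho(1+\rho)=\frac a{(1-a)^2}.
\]
Suppose that $\eta$ has law $\nu$ and is independent of $\sigma$. Then $U_i$ is bounded on $L^2$, with adjoint $U_i^*g=a^{-1}\one\{\eta_i\ge1\}\,g(\eta-\delta_i,\sigma)$. In particular,
\begin{equation}\label{ibp}
\E[g\,\partial_if]=\E[g\,\zeta_if]\ \text{ if $g$ does not depend on $\eta_i$},\qquad\text{where }\ \zeta_i=a^{-1}\one\{\eta_i\ge1\}-1.
\end{equation}
The variables $\zeta_i$ are independent and centered. The generator of the process is
\[
L=-a\sum_k\nabla_k^*c_k\nabla_k,
\]
so the process is stationary and reversible. The rates are bounded, have finite range, and extend continuously to $\eta_i=\infty$. Hence the standard theory applies \cite[Theorem I.3.9 and Proposition IV.4.1]{Lig}: the process is well defined, and $L$ is self-adjoint on $L^2$ with a core of local functions. Its Dirichlet form is at least $(a/\kappa)\mathcal D(f)$, where
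\[
\mathcal D(f)=\sum_k\E(\nabla_kf)^2.
\]

\subsection{The XNOR process as a single file}\label{S22}
Say that there is a particle at $x$ if $s_x=s_{x+1}$, and let its color be this common value. Label the initial positions in increasing order so that $X_0(0)\le0<X_1(0)$, and let $\sigma_k$ be the color of particle $k$. The spins alternate between consecutive particles, so we can define $\eta_k\in\Z_{\ge0}$ by
\begin{equation}\label{gap}
X_{k+1}-X_k=1+\one\{\sigma_k\ne\sigma_{k+1}\}+2\eta_k.
\end{equation}
The triple $(\eta,\sigma,X_0)$ determines $s$.

Every allowed exchange has the form $(u,u,-u,u)\leftrightarrow(u,-u,u,u)$. It moves one particle of color $u$ by two sites, without passing another. Particle $k$ can move right exactly when $\eta_k\ge1$, and left exactly when $\eta_{k-1}\ge1$. Let $c(\xi,\sigma)$ be the value of $r$ at the spin configuration given by $(\xi+\delta_0,\sigma,-1)$. By the symmetry of $r$, the process $(\eta(t),\sigma)$ is the single file of Section \ref{S21} for this function $c$, and
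\[
X_k(t)=X_k(0)+2Q_k(t).
\]

Set $K(x,t)=\max\{k:X_k(t)<x\}$. Define $S:\Z\to\Z$ by $S(0)=0$ and $S(k)-S(k-1)=\sigma_k$.

\begin{lemma}\label{LHeight}
Almost surely, $|h(x,t)-S(K(x,t))|\le2$ for all $x\in\Z$ and $t\ge0$.
\end{lemma}
\begin{proof}
Let $\tilde h(x,t)=h(x,t)-s_x(t)/2$. Then $\tilde h(x+1,t)-\tilde h(x,t)=(s_x(t)+s_{x+1}(t))/2$. This is the color of the particle at $x$ if there is one, and zero otherwise. So $\tilde h(x,t)-S(K(x,t))$ does not depend on $x$.

Both $\tilde h(x,\cdot)$ and $K(x,\cdot)$ change only at exchanges involving site $x$. The rates are bounded, so almost surely, for every $t$, some site takes part in no exchange before time $t$. Thus the difference does not depend on $t$ either. At $x=t=0$ it is at most $3/2$ in absolute value, because $K(0,0)\in\{-1,0\}$.
\end{proof}

Next we describe the initial law. Follow an $(\alpha,\beta)$-chain onward from a particle of color $+$, and put $a=\alpha\beta$. The next gap equals $n$ and the next color is $+$ with probability $a^n(1-\alpha)$. The next gap equals $n$ and the next color is $-$ with probability $a^n\alpha(1-\beta)$. For a particle of color $-$, interchange $\alpha$ and $\beta$.

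Hence the gaps are independent geometric variables. They are independent of the colors, which form an $(\alpha',\beta')$-chain with
\[
\alpha'=\frac{\alpha(1-\beta)}{1-a},\qquad\beta'=\frac{\beta(1-\alpha)}{1-a}.
\]
Let $P^{\alpha,\beta}$ be the stationary law of this color chain. Under $\nu\otimes P^{\alpha,\beta}$, direct computation gives
\begin{equation}\label{means}
\E[X_1-X_0]=\frac1p,\qquad\E\sigma_0=\frac mp,\qquad\text{where }\ p=\frac{\alpha+\beta-2a}{\alpha+\beta}.
\end{equation}
If $m=0$, then $\alpha=\beta=\sqrt a$ and $p=1-\alpha$. In this case the partial sums of the colors have asymptotic variance $(1-\alpha')/\alpha'=1/\alpha$ per step.

\begin{lemma}\label{LInit}
Consider a balanced state and put $P_\pm=P^{\alpha_\pm,\beta_\pm}$. Let $\mu$ be the law under which $\eta$, $(\sigma_k)_{k\ge1}$ and $(\sigma_k)_{k\le0}$ are independent, with laws given by $\nu$, $P_+$ and $P_-$. Then the law of $(\eta(0),\sigma)$ has a density $Z=Z(\eta_0,\sigma_0,\sigma_1)\le C(1+\eta_0)$ with respect to $\mu$. Moreover, $|X_0(0)|\le2+2\eta_0(0)$.
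\end{lemma}
\begin{proof}
Condition on $X_0(0),X_1(0),\sigma_0,\sigma_1$ and apply the strong Markov property to the two spin chains. By \eqref{bal} and the computation above, the remaining gaps and colors have the same conditional law as under $\mu$.

The event $(X_0(0),X_1(0))=(-i,j)$ forces the two chains to alternate at least $i-1$ and $j-1$ times. Its probability is therefore at most $Ca^{(i+j)/2}$. By \eqref{gap}, $\eta_0=n$ requires $i+j\in\{2n+1,2n+2\}$, which has probability at most $C(n+1)a^n$. This gives both claims.
\end{proof}

\section{Definitions and the tracer theorem}\label{S3}

\subsection{The effective conductance and the main technical result}\label{S31}
Let $P$ be a stationary ergodic law on $\mathcal A^\Z$, and let $\mathsf H=L^2(\nu\otimes P)$. If $g\in\mathsf H$ depends on finitely many gaps, define the finite sum
\[
dg=\sum_k(\nabla_kg)_{-k}=\sum_j\nabla_0g_j.
\]
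Let $\mathsf E$ be the closure in $\mathsf H$ of $\{dg:g\text{ local}\}$. By approximation, $\mathsf E$ contains $dg$ for every $g\in\mathsf H$ that depends on finitely many gaps. The sum $\E[dg]=\sum_k\E[\partial_{k-1}g-\partial_kg]$ telescopes to zero, so $\mathsf E$ is orthogonal to the constants. The \emph{effective conductance} and the \emph{diffusivity} are
\begin{equation}\label{cbar}
\bar c(P)=\min_{w\in1+\mathsf E}\E[cw^2],\qquad D(P)=\frac a\chi\,\bar c(P)=(1-a)^2\,\bar c(P).
\end{equation}
Taking $w=1$ gives the upper bound below, and the Cauchy--Schwarz inequality gives the lower bound:
\[
\E[c^{-1}]^{-1}\le\bar c(P)\le\E[c].
\]
In Theorem \ref{TMain} we take $\bar c_\pm=\bar c(P^{\alpha_\pm,\beta_\pm})$, with $c$ as in Section \ref{S22}.

\begin{remark}
Suppose $c$ depends only on the colors. Then $\bar c(P)=\E[c^{-1}]^{-1}$, since by Step 4 of Section \ref{S61} the function $w=c^{-1}/\E[c^{-1}]$ lies in $1+\mathsf E$. This makes \eqref{amp} explicit when $r$ depends only on the common value of the flanking spins.
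\end{remark}

\begin{theorem}\label{TTr}
Let $P_\pm$ be stationary ergodic laws on $\mathcal A^\Z$ and put $D_\pm=D(P_\pm)$. Start the single file from a law $\mu$ with the following properties:
\begin{itemize}
\item $\eta$ has law $\nu$ and is independent of $\sigma$;
\item $(\sigma_k)_{k\ge1}$ is distributed as under $P_+$, and $(\sigma_k)_{k\le0}$ as under $P_-$.
\end{itemize}
Then, as $N\to\infty$, the process $Q^N_t=N^{-1/2}Q_0(N^2t)$ converges in distribution, locally uniformly, to a fractional Brownian motion $Q^\infty$ of Hurst index $1/4$ with
\begin{equation}\label{vt}
\E(Q^\infty_t)^2=\frac{4\chi}{D_-^{-1/2}+D_+^{-1/2}}\sqrt{\frac t\pi}.
\end{equation}
Let $\mathcal F$ be generated by $\sigma$ and $\eta_0(0)$. For all finite families $\lambda_j\in\R$ and $t_j\ge0$,
\begin{equation}\label{mix}
\E\Big[e^{\mathrm i\sum_j\lambda_jQ^N_{t_j}}\,\Big|\,\mathcal F\Big]\longrightarrow\E\,e^{\mathrm i\sum_j\lambda_jQ^\infty_{t_j}}\quad\text{in }L^1.
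\end{equation}
Finally, $\|Q_0(T)\|_q\le C_qT^{1/4}$ for all $q<\infty$ and $T\ge1$.
\end{theorem}

\subsection{Applications to the XNOR process}

\begin{proof}[Proof of Theorem \ref{TMain}]
Put $\ell=T^{1/4}$ and apply Theorem \ref{TTr} with $N=\sqrt T$ and with $\mu$ from Lemma \ref{LInit}. The density $Z$ lies in $L^2(\mu)$. So tightness, convergence in probability and bounds on all moments pass from $\mu$ to the true initial law.

Since $Z$ is $\mathcal F$-measurable, \eqref{mix} gives the following under the true law. The process $2Q_0(tT)/\ell$ converges to $2Q^\infty$, jointly with and independently of any convergent sequence of functions of $\sigma$. By \eqref{cbar} and \eqref{vt}, the process $B=2Q^\infty$ has the variance \eqref{amp}.

\step1 We locate the label $K(x,t)$. Define $e(k)=k/p_+$ for $k\ge0$ and $e(k)=k/p_-$ for $k<0$, with $p_\pm$ as in \eqref{means}. We claim that for each fixed $M$,
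\begin{equation}\label{lln}
\ell^{-1}\max_{|k|\le M\ell}\ \sup_{t\le MT}|X_k(t)-X_0(t)-e(k)|\longrightarrow0\quad\text{in probability}.
\end{equation}
We may work under $\mu$, where the process is stationary. At a fixed time, \eqref{gap} and \eqref{means} express the deviation in \eqref{lln} through sums of independent gaps and additive functionals of finite Markov chains. Its $L^q$ norm is thus at most $C_q\sqrt{|k|}$.

During a unit time interval, the number of steps of a given particle is dominated by a Poisson variable of mean $2\kappa$. So the supremum of the deviation over such an interval has $L^q$ norm $O(\sqrt\ell)$. There are $O(\ell^5)$ choices of $k$ and of the interval. Markov's inequality with $q>10$ and a union bound prove \eqref{lln}.

Consecutive particles are at distance at least one, so
\begin{equation}\label{Kbd}
|K(x,t)|\le|x|+|X_0(0)|+2|Q_0(t)|+1.
\end{equation}
Hence $K/\ell$ is tight, uniformly for $|x|\le M\ell$ and $t\le MT$. Now combine \eqref{lln} with $X_K(t)<x\le X_{K+1}(t)$. We find, locally uniformly in $(y,t)$ and in probability, that
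\begin{equation}\label{Klim}
\ell^{-1}e\big(K(\lfloor y\ell\rfloor,tT)\big)-\big(y-2Q_0(tT)/\ell\big)\longrightarrow0.
\end{equation}

\step2 We prove convergence in distribution. By \eqref{means} and the law of large numbers, $S(k)=\Phi(e(k))+o(|k|)$ almost surely. Together with Lemma \ref{LHeight} and \eqref{Klim}, this proves part (1).

Suppose now that $m_\pm=0$, and write $\alpha=\sqrt a$. The invariance principle for finite Markov chains gives $\ell^{-1/2}S(\lfloor z\ell\rfloor)\implies\alpha^{-1/2}W'(z)$, where $W'$ is a standard two-sided Brownian motion. As noted at the start of the proof, this holds jointly with the convergence to $B$, and $W'$ is independent of $B$. The limits are continuous, so we may compose them. By \eqref{Klim} the limit of the rescaled height is $\alpha^{-1/2}W'((1-\alpha)(y-B_t))$. Brownian scaling gives part (2).

\step3 It remains to bound the moments. Fix $t\ge0$ and $M$, and let $K=K(x,tT)$ with $|x|\le M\ell$. By \eqref{Kbd}, $\|K\|_q\le C_q\ell$ for every $q$. This suffices for part (1), since $|S(K)|\le|K|$.

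In part (2), the maximum $S^*(n)=\max_{|k|\le n}|S(k)|$ satisfies $\|S^*(n)\|_q\le C_q\sqrt n$. Decomposing according to the size of $K$ and applying Cauchy--Schwarz,
\[
\E|S(K)|^q\le\E S^*(\ell)^q+\sum_{j\ge1}\big(\E S^*(2^j\ell)^{2q}\big)^{1/2}\,\mathbb P(|K|>2^{j-1}\ell)^{1/2}\le C\ell^{q/2}.
\]
The last inequality uses that the probability decays faster than any power of $2^{-j}$. All moments of the rescaled heights are therefore bounded, and the joint moments converge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CCor}]
We use a standard identity, see \cite{PrS}. Let $F(x)=\E h(x,T)^2$, and abbreviate $u=h(x-1,T)-h(0,0)$, $s=s_x(T)$ and $s'=s_0(0)$. By translation invariance,
\[
F(x-1)=\E u^2,\qquad F(x)=\E(u+s)^2=\E(u+s')^2,\qquad F(x+1)=\E(u+s+s')^2.
\]
So the second difference of $F$ at $x$ equals $2\E[s_x(T)s_0(0)]$. By Theorem \ref{TMain} and Step 3 above, $F(\lfloor y\ell\rfloor)/\ell\to\varsigma^2\E|y-B_1|$, boundedly on compact sets. After two summations by parts, the sum in the corollary converges to
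\[
\frac{\varsigma^2}2\int f''(y)\,\E|y-B_1|\,dy=\varsigma^2\,\E f(B_1).\qedhere
\]
\end{proof}

\section{Basic lemmas}\label{S4}
In this section and the next, the process starts from the law $\mu$ of Theorem \ref{TTr}. Constants may depend on $a$ and $\kappa$. We often omit the argument $\sigma$, and we write $\bar\eta_i=\eta_i-\rho$.

\subsection{Martingales and moment bounds}
Let $(\omega^k)_{k\in\Z}$ be local functions, all but finitely many of which vanish. Define a process $I_t$, started at zero, as follows. It increases by $\omega^k(\xi)$ at each transition $\xi+\delta_k\to\xi+\delta_{k-1}$, and it decreases by $\omega^k(\xi)$ at each reverse transition. Compensating the jumps gives
\begin{equation}\label{dec}
I_t=\mathcal M_t+\int_0^tV(\eta(s))\,ds,\qquad\langle\mathcal M\rangle_t=\int_0^t\Gamma(\eta(s))\,ds,
\end{equation}
where $\mathcal M$ is a martingale and
\begin{equation}\label{VG}
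V=-a\sum_k\nabla_k^*(c_k\omega^k),\qquad\Gamma=a\sum_k(U_{k-1}^*+U_k^*)\big(c_k(\omega^k)^2\big).
\end{equation}

\begin{lemma}\label{LMom}
Let $(\varphi_k)$ be a finitely supported real sequence and let $2\le q<\infty$. Then:
\begin{enumerate}
\item $\E\big(\sum_k\varphi_kQ_k(T)\big)^2\le2\kappa T\sum_k\varphi_k^2$;
\item $\|Q_k(T)-Q_0(T)\|_q\le C_q\sqrt{|k|}$;
\item $\|Q_0(T)\|_q\le C_qT^{1/4}$ for $T\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the forward-backward decomposition of \cite{LZ}. Take $\omega^k=\varphi_k$, so that $I_T=\sum_k\varphi_kQ_k(T)$ and $\Gamma\le2\kappa\sum_k\varphi_k^2$. Reversing time on $[0,T]$ preserves the law of the path and the integral of $V$, and changes the sign of $I_T$. Thus
\[
I_T=\tfrac12\big(\mathcal M_T-\widehat{\mathcal M}_T\big),
\]
where $\widehat{\mathcal M}_T$ has the law of $\mathcal M_T$. This proves (1). By Burkholder's inequality it also gives
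\[
\|I_T\|_q\le C_q\Big(\big(T\textstyle\sum_k\varphi_k^2\big)^{1/2}+\max_k|\varphi_k|\Big).
\]

By \eqref{cons}, $Q_k(T)-Q_0(T)$ is the difference of two sums of $|k|$ independent centered geometric variables. This proves (2).

For (3), take $\varphi_k=n^{-1}\one\{1\le k\le n\}$ with $n=\lceil\sqrt T\rceil$. Then $\|I_T\|_q\le C_qT^{1/4}$, and $\|I_T-Q_0(T)\|_q\le C_q\sqrt n$ by (2).
\end{proof}

\subsection{Time integrals}
For a local function $f$ define
\[
|f|_N=\big(\mathcal D(f)+N^{-2}\E f^2\big)^{1/2}.
\]
The next lemma is a form of the Kipnis--Varadhan bound \cite{KV}.

\begin{lemma}\label{LKV}
Suppose that $F\in L^2(\mu)$ satisfies $|\E[Ff]|\le\delta\sqrt N\,|f|_N$ for all local $f$. Then
\[
\Big\|N^{-3/2}\int_0^{N^2t}F(\eta(s))\,ds\Big\|_2\le C_t\,\delta.
\]
\end{lemma}
\begin{proof}
Let $\mathfrak m$ be the spectral measure of $F$ for $-L$, and let $T=N^2t$. The second moment of the integral equals
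\[
\int\frac{2(\lambda T-1+e^{-\lambda T})}{\lambda^2}\,\mathfrak m(d\lambda)\le\int\min\Big(T^2,\frac{2T}\lambda\Big)\mathfrak m(d\lambda)\le C_tN^2\int\frac{\mathfrak m(d\lambda)}{\lambda+N^{-2}}.
\]
The last integral is the supremum of $\E[Ff]^2/\E[f(N^{-2}-L)f]$ over a core of local functions. It is therefore at most $(\kappa/a)\delta^2N$.
\end{proof}

We also need a Boltzmann--Gibbs estimate, which has a short proof for geometric gaps.

\begin{lemma}\label{LBG}
Suppose $|b_i|\le C_0$ for all $i$, and $b_i=0$ for $|i|>C_0N$. There is a constant $C$, depending on $C_0$, such that for $N\ge1$ and all local $f$,
\[
\Big|N^{-1}\sum_ib_i\big(\E[\bar\eta_if]-\chi\,\E[\partial_if]\big)\Big|\le CN^{1/4}|f|_N.
\]
\end{lemma}
\begin{proof}
Since $\E[\bar\eta_i\one\{\eta_i>n\}]=(n+1)a^{n+1}$, summation by parts gives $\E[\bar\eta_if]=\rho\,\E[(\eta_i+1)\partial_if]$. Hence
\[
\E[\bar\eta_if]-\chi\,\E[\partial_if]=\rho\,\E[\bar\eta_i\,\partial_if].
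\]
Let $n=\lceil\sqrt N\rceil$. We replace $\partial_if$ by the average of $\partial_jf$ over $i<j\le i+n$. Since $\partial_i-\partial_j=\sum_{k=i+1}^j\nabla_k$, this changes $\sum_ib_i\E[\bar\eta_i\partial_if]$ by at most $Cn\sqrt N\,\mathcal D(f)^{1/2}$. By \eqref{ibp}, what remains is
\[
\E\Big[f\cdot\frac1n\sum_i\ \sum_{i<j\le i+n}b_i\,\bar\eta_i\zeta_j\Big].
\]
The $O(Nn)$ products $\bar\eta_i\zeta_j$ are orthogonal, so this is at most $C\sqrt{N/n}\,\|f\|_2$ in absolute value. Dividing both bounds by $N$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{TTr}}\label{S5}

\subsection{An approximate equation for the averaged displacement}\label{S51}
Given a stationary ergodic law $P$, define the closed subspace
\[
\mathsf C=\{\omega\in\mathsf H:\ \nabla_j\omega_k=\nabla_k\omega_j\ \text{ for all }j,k\in\Z\}.
\]
We write $\mathsf H_\pm$, $\mathsf E_\pm$ and $\mathsf C_\pm$ when $P=P_\pm$, and let $\Pi_\pm$ be the orthogonal projection onto $\mathsf C_\pm$. The following two lemmas are proved in Section \ref{S6}.

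\begin{lemma}\label{LClosed}
For every stationary ergodic $P$ we have $\mathsf C\subset\R+\mathsf E$.
\end{lemma}

\begin{lemma}\label{LTwo}
Let $u$ be local and $\varphi\in C_c(\R)$. With the supremum taken over local $f$ such that $\mathcal D(f)\le1$,
\[
\limsup_{N\to\infty}\ \sup_f\ N^{-1/2}\Big|\sum_{k\ge1}\varphi(k/N)\,\E[u_k\nabla_kf]\Big|\le\|\varphi\|_2\,\|\Pi_+u\|_{\mathsf H_+}.
\]
The same bound holds for the sum over $k\le0$, with $\|\Pi_-u\|_{\mathsf H_-}$ on the right.
\end{lemma}

Let $\varphi$ be bounded, compactly supported and continuous away from $0$. Suppressing the dependence on $N$, we put
\[
H_t(\varphi)=N^{-3/2}\sum_k\varphi(k/N)Q_k(N^2t),\qquad Y(\varphi)=N^{-1/2}\sum_i\varphi(i/N)\bar\eta_i(0).
\]
For a sequence of random variables $\Theta=(\Theta_N)$, write $\lsn\Theta=\limsup_N\|\Theta_N\|_2$. Lemma \ref{LMom}(1) and stationarity give
\begin{equation}\label{apr}
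\|H_t(\varphi)-H_s(\varphi)\|_2^2\le2\kappa|t-s|\cdot N^{-1}\sum_k\varphi(k/N)^2.
\end{equation}
Let $D(x)=D_+$ for $x>0$ and $D(x)=D_-$ for $x\le0$.

\begin{proposition}\label{PEq}
For each $\epsilon\in(0,1)$ there are a function $D^\epsilon$, constant on each half-line with $|D^\epsilon-D|\le C\epsilon$, and martingales $M_t(\psi)$, started at zero and linear in $\psi\in C_c^\infty(\R)$, with the following properties.
\begin{enumerate}
\item The jumps of $M(\psi)$ are $O(N^{-3/2})$. Its bracket has a derivative bounded uniformly in $N$, and
\[
\langle M(\psi)\rangle_t\longrightarrow2\chi t\int D^\epsilon\,(\psi/D)^2\,dx\quad\text{in }L^1.
\]
\item With a constant $C(\psi,t)$ that does not depend on $\epsilon$,
\[
\Big[\!\!\Big[H_t(\psi/D)-\int_0^tH_s(\psi'')\,ds+tY(\psi')-M_t(\psi)\Big]\!\!\Big]\le C(\psi,t)\,\epsilon.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Below, the sign $\pm$ attached to an index $k$ is $+$ for $k\ge1$ and $-$ for $k\le0$. We write $\bar c_\pm=\bar c(P_\pm)$.

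\step1 We choose the correctors. Let $w_*^\pm\in1+\mathsf E_\pm$ be the minimizer in \eqref{cbar}. Then $cw_*^\pm$ is orthogonal to $\mathsf E_\pm$ in $\mathsf H_\pm$, and so its mean is $\bar c_\pm$. Thus $cw_*^\pm-\bar c_\pm$ is orthogonal to $\R+\mathsf E_\pm$. By Lemma \ref{LClosed} it is orthogonal to $\mathsf C_\pm$.

Pick local $g^\pm$ such that $w^\pm=1+dg^\pm$ is within $\epsilon$ of $w_*^\pm$ in $\mathsf H_\pm$. The local functions $u^\pm=cw^\pm-\bar c_\pm$ then satisfy
\begin{equation}\label{small}
\|\Pi_\pm u^\pm\|_{\mathsf H_\pm}\le\kappa\epsilon.
\end{equation}
On the two half-lines, define $D^\epsilon$ as $a/\chi$ times the mean of $c(w^\pm)^2$ under $\nu\otimes P_\pm$.

\step2 We define the martingale and prove (1). Put $\varphi=\psi/D$ and
\[
G=\sum_j\varphi(j/N)\,g^\pm_j,\qquad\omega^k=\varphi(k/N)+\nabla_kG.
\]
The function $\varphi$ is Lipschitz on each half-line, so
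\begin{equation}\label{omega}
\omega^k=\varphi(k/N)\,w^\pm_k+\mathrm{err}^k.
\end{equation}
Here $\|\mathrm{err}^k\|_\infty$ is $O(1)$ for boundedly many $k$ near $0$, is $O(1/N)$ for $O(N)$ further values, and vanishes otherwise. The process $I$ of \eqref{dec} is
\[
I_t=\sum_k\varphi(k/N)Q_k(t)+G(\eta(t))-G(\eta(0)),\qquad\text{with }\ \|G\|_\infty=O(N).
\]
Set $M_t(\psi)=N^{-3/2}\mathcal M_{N^2t}$. Its jumps are $O(N^{-3/2})$, and its bracket has derivative $\Gamma(\eta(N^2t))/N=O(1)$.

By \eqref{VG} and \eqref{omega}, $\Gamma=\sum_k\varphi(k/N)^2\gamma^\pm_k+O(1)$, where
\[
\gamma^\pm=a\,(U_{-1}^*+U_0^*)\big(c(w^\pm)^2\big)
\]
is local and has mean $2\chi D^\epsilon$ under $\nu\otimes P_\pm$. These two measures are ergodic, because $\nu$ is mixing. The ergodic theorem on each half-line gives $\Gamma/N\to2\chi\int D^\epsilon\varphi^2$ in $L^1(\mu)$. Stationarity in time now gives (1).

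\step3 We replace the drift by a linear function. For local $f$, \eqref{VG} gives
\[
\E[Vf]=-a\sum_k\E[c_k\omega^k\nabla_kf].
\]
By \eqref{omega} and the relation $a\bar c_\pm=\chi D_\pm$,
\[
a\,c_k\omega^k=\chi\,\psi(k/N)+a\,\varphi(k/N)\,u^\pm_k+a\,c_k\,\mathrm{err}^k.
\]
The third term contributes $O(1)\,\mathcal D(f)^{1/2}$ to $\E[Vf]$. By Lemma \ref{LTwo} and \eqref{small}, the second contributes at most $(C(\psi)\epsilon+o(1))\sqrt N\,\mathcal D(f)^{1/2}$ in absolute value. Both bounds are uniform in $f$. After summation by parts, the first term contributes
\[
-\frac\chi N\sum_ib_i\,\E[\partial_if],\qquad b_i=N\Big(\psi\big(\tfrac{i+1}N\big)-\psi\big(\tfrac iN\big)\Big).
\]
Let $\bar V=-N^{-1}\sum_ib_i\bar\eta_i$. By Lemma \ref{LBG},
\[
|\E[(V-\bar V)f]|\le\big(C(\psi)\epsilon+o(1)\big)\sqrt N\,|f|_N.
\]
Lemma \ref{LKV} allows us to replace $V$ by $\bar V$ in \eqref{dec}. The terms involving $G$ are $O(N^{-1/2})$ after rescaling. We obtain
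\[
\Big[\!\!\Big[H_t(\varphi)-M_t(\psi)-N^{1/2}\int_0^t\bar V(\eta(N^2s))\,ds\Big]\!\!\Big]\le C(\psi,t)\,\epsilon.
\]
Finally, \eqref{cons} gives
\[
\bar V(\eta(s))=\bar V(\eta(0))+N^{-1}\sum_k(b_k-b_{k-1})\,Q_k(s).
\]
We have $b_i=\psi'(i/N)+O(1/N)$ and $N(b_k-b_{k-1})=\psi''(k/N)+O(1/N)$. By \eqref{apr} and the independence of the gaps,
\[
N^{1/2}\,\bar V(\eta(N^2s))=-Y(\psi')+H_s(\psi'')+O(1/N)\quad\text{in }L^2,
\]
uniformly for $s\le t$. This proves (2).
\end{proof}

\subsection{Concluding the proof of Theorem \ref{TTr}}
The moment bound is Lemma \ref{LMom}(3). The remaining statements take five steps. We solve the equation of Proposition \ref{PEq}, shrink the test function to a point, compute the variance, and check tightness.

\step1 Call a sequence $\Theta=(\Theta_N)$ \emph{normal with variance $v$} if $\E\Theta_N^2\to v$ and
\[
\E[e^{\mathrm i\lambda\Theta_N}\mid\mathcal F]\longrightarrow e^{-\lambda^2v/2}\quad\text{in }L^1\text{ for every }\lambda\in\R.
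\]
This property is closed in the following sense. Suppose $\Theta^n$ is normal with variance $v_n$, and $\lsn{\Theta-\Theta^n}\to0$. Then $(\sqrt{v_n})$ is a Cauchy sequence, and $\Theta$ is normal with variance $\lim_nv_n$.

Fix $\epsilon$, times $0=t_0<\dots<t_n$, and functions $f,\psi^1,\dots,\psi^n\in C_c^\infty(\R)$. We claim that
\begin{equation}\label{basic}
Y(f)+\sum_{j=1}^n\big(M_{t_j}(\psi^j)-M_{t_{j-1}}(\psi^j)\big)
\end{equation}
is normal with variance
\[
\chi\|f\|_2^2+2\chi\sum_j(t_j-t_{j-1})\int D^\epsilon(\psi^j/D)^2\,dx.
\]
The sum over $j$ is the terminal value of a pure-jump compensated martingale $M'$. By Proposition \ref{PEq}(1), the exponential compensator of $\mathrm i\lambda M'$ is $-\lambda^2\langle M'\rangle/2+O(N^{-3/2})$. It is uniformly bounded, and its terminal value converges in $L^1$ to a constant. So the characteristic function of $M'_{t_n}$, conditional on $(\eta(0),\sigma)$, converges in $L^1$ to the stated Gaussian one.

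The variable $Y(f)$ is determined by $\eta(0)$ and is orthogonal to $M'_{t_n}$. Apart from one negligible term, it is a sum of independent variables that are independent of $\mathcal F$. The central limit theorem completes the proof of the claim.

For fixed $\epsilon$, the sequences \eqref{basic} form a vector space. This follows by refining the partitions and using linearity in $\psi$.

\step2 We approximate $H_t(\psi/D)$ by sequences of the form \eqref{basic}. Let $\langle f,g\rangle_D=\int fg\,dx/D$. The operator $Af=Df''$, with the Sobolev space $H^2(\R)$ as its domain, is self-adjoint and non-positive for this inner product. Its quadratic form is $\langle f,-Af\rangle_D=\|f'\|_2^2$.

Fix $\psi\in C_c^\infty(\R)$ and $t>0$. The path $s\mapsto e^{(t-s)A}\psi$ is continuous in $H^2$ and continuously differentiable in $L^2$. Put $t_j=jt/n$. Choose $\psi^j\in C_c^\infty(\R)$ within $n^{-2}$ of $e^{(t-t_j)A}\psi$ in $H^2$, with $\psi^n=\psi$. Then, uniformly in $j$,
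\begin{equation}\label{euler}
\Big\|\frac{\psi^j-\psi^{j-1}}D+\frac tn\,(\psi^j)''\Big\|_2=o(1/n).
\end{equation}
Since $H_0=0$, we can telescope:
\[
H_t(\psi/D)=\sum_{j=1}^n\Big[(H_{t_j}-H_{t_{j-1}})(\psi^j/D)+H_{t_{j-1}}\big((\psi^j-\psi^{j-1})/D\big)\Big].
\]
Apply Proposition \ref{PEq}(2) at times $t_j$ and $t_{j-1}$ to the first term in the bracket. It produces the integral $\int_{t_{j-1}}^{t_j}H_s((\psi^j)'')\,ds$. By \eqref{apr} and \eqref{euler}, this integral cancels the second term in the bracket, up to $o(1/n)$ in the seminorm $\lsn\cdot$. Therefore
\[
\Big[\!\!\Big[H_t(\psi/D)+Y\Big(\frac tn\sum_j(\psi^j)'\Big)-\sum_j\big(M_{t_j}(\psi^j)-M_{t_{j-1}}(\psi^j)\big)\Big]\!\!\Big]\le o(1)+C_n\epsilon,
\]
where $o(1)$ tends to zero as $n\to\infty$ and does not depend on $\epsilon$.

Let $\epsilon\to0$ and then $n\to\infty$. By Step 1, every finite linear combination of the sequences $H_t(\psi/D)$, $t\ge0$, is normal. With $U=\int_0^te^{sA}\psi\,ds$, the limiting variance of $H_t(\psi/D)$ is
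\begin{equation}\label{varH}
2\chi\int_0^t\langle e^{sA}\psi,e^{sA}\psi\rangle_D\,ds+\chi\langle U,-AU\rangle_D=2\chi\int_0^t\langle\psi,e^{sA}\psi\rangle_D\,ds.
\end{equation}
The equality follows from the spectral theorem and the identity
\[
(1-e^{-2\lambda t})+(1-e^{-\lambda t})^2=2(1-e^{-\lambda t}).
\]

\step3 We pass to a single particle. Let $\varphi_n\ge0$ be smooth, supported in $[1/n,2/n]$ and of integral one. Then $\psi_n=D\varphi_n$ is smooth. Parts (2) and (3) of Lemma \ref{LMom} give
\begin{equation}\label{loc}
\lsn{Q^N_t-H_t(\varphi_n)}\le Cn^{-1/2}.
\end{equation}
Hence every finite linear combination of the sequences $Q^N_t$, $t\ge0$, is normal. Let $v(t)=\lim_N\E(Q^N_t)^2$. By stationarity, $\E(Q^N_t-Q^N_s)^2\to v(|t-s|)$. So \eqref{mix} holds for a centered Gaussian process with stationary increments and variance function $v$.

\step4 We compute $v$. Let $v_n(t)$ be the quantity \eqref{varH} for $\psi=\psi_n$. Each $v_n$ is non-decreasing. By \eqref{loc} and Lemma \ref{LMom}(3), we have $v_n\to v$ pointwise and $v_n(t)\le C(1+\sqrt t)$. For $\lambda>0$,
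\[
\int_0^\infty e^{-\lambda t}v_n(t)\,dt=\frac{2\chi}\lambda\langle\psi_n,(\lambda-A)^{-1}\psi_n\rangle_D=\frac{2\chi}\lambda\iint\mathcal G(x,y)\varphi_n(x)\varphi_n(y)\,dx\,dy,
\]
where $\mathcal G$ is the Green function of $\lambda/D(x)-d^2/dx^2$ on $\R$. It is continuous. The function $\mathcal G(\cdot,0)$ is exponential on each half-line, and its derivative jumps by $-1$ at the origin. Thus
\[
\mathcal G(0,0)=\frac1{\sqrt{\lambda/D_-}+\sqrt{\lambda/D_+}}.
\]
By dominated convergence, the Laplace transform of $v$ is $2\chi\lambda^{-3/2}/(D_-^{-1/2}+D_+^{-1/2})$. Since $v$ is non-decreasing, it equals the right side of \eqref{vt} for all $t$. The limit in Step 3 is therefore the fractional Brownian motion $Q^\infty$.

\step5 We prove tightness. Let $\tilde Q$ be the linear interpolation of $Q_0$ between integer times. By Lemma \ref{LMom}(3) and stationarity,
\[
\|\tilde Q(t)-\tilde Q(s)\|_8\le C|t-s|^{1/4}\quad\text{for all }s,t\ge0.
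\]
Kolmogorov's criterion shows that the processes $N^{-1/2}\tilde Q(N^2\,\cdot)$ are tight. On $[0,N^2t]$, the difference $|Q_0-\tilde Q|$ is dominated by the maximum of $O(N^2)$ Poisson variables of mean $2\kappa$. This is $o(N^{1/2})$ in probability, which completes the proof. \qed

\section{Proof of two key lemmas}\label{S6}

\subsection{Proof of Lemma \ref{LClosed}}\label{S61}
Expectations and norms in this subsection refer to $\nu\otimes P$. Fix $\omega\in\mathsf C$ with $\|\omega\|\le1$. For $\ell\ge2$ consider the intervals of integers
\[
\Lambda=[1,\ell],\qquad\Lambda'=[-\ell+1,2\ell].
\]
Let $\E_\Lambda$ denote conditional expectation given $\sigma$ and the gaps in $\Lambda$, and define $\E_{\Lambda'}$ in the same way. We integrate $\omega$ in $\Lambda'$, average the resulting potential over translations, and identify the boundary terms.

\step1 We construct the potential. Call $k$ \emph{interior} if $k-1,k\in\Lambda'$. For such $k$, the operator $\nabla_k$ commutes with $\E_{\Lambda'}$. So the functions $u^k=\E_{\Lambda'}\omega_k$ satisfy
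\begin{equation}\label{sq}
\nabla_ju^k=\nabla_ku^j\quad\text{for all interior }j,k.
\end{equation}
For almost every $\sigma$ this holds at every gap configuration in $\Lambda'$. Fix such a $\sigma$.

Represent a configuration with total $n$ by the positions of $n$ labeled units, that is, by a point of the grid $(\Lambda')^n$. To the move of one unit from $k$ to $k-1$ assign the value $u^k(\xi)$, where $\xi$ is the configuration of the other units. Relation \eqref{sq} says that these values sum to zero around every elementary square of the grid. They are therefore the increments of a function on the grid. Permuting the labels changes this function by a constant, and the constant is zero because diagonal points are fixed.

We obtain a function $F$ of $\sigma$ and the gaps in $\Lambda'$, with $\nabla_kF=u^k$ for all interior $k$. Let $\mathsf n=\sum_{i\in\Lambda'}\eta_i$. For each $\sigma$, normalize $F$ to have mean zero on every level set of $\mathsf n$. Then redefine $F$ to be zero when $\mathsf n>(3\rho+1)\ell$. After this modification,
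\begin{equation}\label{gradF}
\nabla_kF=u^k\,\one_{\mathcal B}\quad\text{for interior }k,\qquad\text{where }\ \mathcal B=\{\mathsf n+1\le(3\rho+1)\ell\}.
\end{equation}

Given $\mathsf n=n$, the gaps in $\Lambda'$ are uniformly distributed over the compositions of $n$ into $3\ell$ parts. Write a composition as a word of $n$ units and $3\ell-1$ separators. The interior moves become the moves of the simple exclusion process on a segment with $n'=n+3\ell-1$ sites. With unit rates and any nontrivial number of particles, that process has spectral gap $2(1-\cos(\pi/n'))\ge4/(n')^2$, by \cite{CLR}. Applying this on each level set with $n\le(3\rho+1)\ell$, we get
\begin{equation}\label{Fbd}
\|F\|^2\le C\ell^2\sum_{k\text{ interior}}\|\nabla_kF\|^2\le C\ell^3.
\end{equation}

\step2 Let $G=\E_\Lambda F$. Then $dG\in\mathsf E$, and
\begin{equation}\label{dG}
\frac1\ell\,dG=\frac1\ell\sum_{k=2}^\ell(\nabla_kG)_{-k}-b^\ell+\tilde b^\ell,
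\end{equation}
where
\[
b^\ell=\ell^{-1}(\partial_1G)_{-1},\qquad\tilde b^\ell=\ell^{-1}(\partial_\ell G)_{-\ell-1}.
\]
We show that the first term on the right of \eqref{dG} tends to $\omega$ in $\mathsf H$.

For $2\le k\le\ell$, \eqref{gradF} gives $\nabla_kG=\E_\Lambda[\omega_k\one_{\mathcal B}]$, so $\|\nabla_kG\|\le1$. The probability of $\mathcal B$ tends to one, and all the $\omega_k$ have the same law. Hence $\|\omega_k\one_{\mathcal B^c}\|\to0$ uniformly in $k$. Also, if $[k-n,k+n]\subset\Lambda$, then
\[
\|\E_\Lambda\omega_k-\omega_k\|\le\|\E_{[-n,n]}\omega-\omega\|.
\]
The right side tends to zero as $n\to\infty$, by martingale convergence. Averaging over $k$ proves the claim.

\step3 We show that the boundary terms are bounded, and that their weak limits depend only on the colors. For $-\ell+1\le j\le0$,
\[
\partial_1F=\partial_jF-\sum_{k=j+1}^1\nabla_kF.
\]
Apply $\E_\Lambda$, use \eqref{ibp}, and average over these $\ell$ values of $j$. With $\bar\zeta=\ell^{-1}\sum_j\zeta_j$, we get
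\[
\|\partial_1G\|\le\|\E_\Lambda[\bar\zeta F]\|+\ell.
\]
The variable $\bar\zeta$ is independent of $\sigma$ and of the gaps in $\Lambda$, and its variance is $O(1/\ell)$. The conditional Cauchy--Schwarz inequality and \eqref{Fbd} give
\[
\|\E_\Lambda[\bar\zeta F]\|\le C\ell^{-1/2}\|F\|\le C\ell.
\]
So $b^\ell$ is bounded in $\mathsf H$. Using the sites $\ell+1\le j\le2\ell$ instead, the same is true of $\tilde b^\ell$. Pass to a subsequence along which they converge weakly to $b$ and $\tilde b$.

Each $b^\ell$ is a function of $\sigma$ and $(\eta_i)_{i\ge0}$, and hence so is $b$. For fixed $k\ge1$ and $\ell>k$,
\[
\|\nabla_kb^\ell\|=\ell^{-1}\|\partial_1\nabla_{k+1}G\|\le C/\ell.
\]
Bounded operators are weakly continuous, so $\nabla_kb=0$ for all $k\ge1$. Thus $b$ is almost surely unchanged when a unit is moved between adjacent non-negative sites. Any finite permutation of $(\eta_i)_{i\ge0}$ can be carried out by finitely many such moves. By the Hewitt--Savage law, applied for fixed $\sigma$, the function $b$ depends only on $\sigma$. The same argument on the negative half-line applies to $\tilde b$.

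The subspace $\mathsf E$ is weakly closed. We conclude from \eqref{dG} that $\omega-b+\tilde b\in\mathsf E$.

\step4 It remains to show that every square integrable function of $\sigma$ lies in $\R+\mathsf E$. If $f$ is such a function, then
\[
d(f\eta_0)=f_{-1}-f,
\]
so $f_{-1}-f\in\mathsf E$. Since $P$ is ergodic, these differences are dense among the centered functions in $L^2(P)$. Hence $b-\tilde b\in\R+\mathsf E$, and so $\omega\in\R+\mathsf E$. \qed

\subsection{Proof of Lemma \ref{LTwo}}
We treat the sum over $k\ge1$. The argument for $k\le0$ is identical. Choose a sequence $N\to\infty$ and local functions $f^N$ with $\mathcal D(f^N)\le1$ along which the upper limit is attained. For local $z$ define the linear functional
\[
\Lambda_N(z)=N^{-1/2}\sum_{k\ge1}\varphi(k/N)\,\E[z_k\nabla_kf^N],
\]
where the expectation is under $\mu$.

For all but boundedly many $k\ge1$, the function $z_k$ involves only coordinates with positive index, and then $\E z_k^2=\|z\|_{\mathsf H_+}^2$. By Cauchy--Schwarz,
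\[
\limsup_N|\Lambda_N(z)|\le\|\varphi\|_2\,\|z\|_{\mathsf H_+}.
\]
The space $\mathsf H_+$ is separable, and local functions are dense in it. A diagonal argument gives a subsequence and an element $\omega\in\mathsf H_+$ such that
\[
\|\omega\|_{\mathsf H_+}\le\|\varphi\|_2,\qquad\Lambda_N(z)\longrightarrow\langle\omega,z\rangle_{\mathsf H_+}\quad\text{for every local }z.
\]

We claim that $\omega\in\mathsf C_+$. Fix $j\in\Z$ and a local function $z$. The adjoint $\nabla_k^*$ is given by the same formula under $\mu$ and under $\nu\otimes P_+$, and it preserves local functions. Shifting the summation index in the second line below, we have
\begin{align*}
\Lambda_N(\nabla_j^*z)&=N^{-1/2}\sum_{k\ge1}\varphi\big(\tfrac kN\big)\,\E[z_k\nabla_{k+j}\nabla_kf^N],\\
\Lambda_N\big((\nabla_0^*z)_{-j}\big)&=N^{-1/2}\sum_{k\ge1-j}\varphi\big(\tfrac{k+j}N\big)\,\E[z_k\nabla_k\nabla_{k+j}f^N].
\end{align*}
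The operators $\nabla_k$ and $\nabla_{k+j}$ commute, so the two expectations are equal. They are bounded by $C\|z\|_\infty\|\nabla_kf^N\|_2$, and hence they are square summable in $k$, uniformly in $N$.

Since $\varphi$ is uniformly continuous with compact support, the two sequences of coefficients differ by $o(\sqrt N)$ in $\ell^2(\Z)$. This includes the at most $|j|$ indices that occur in only one of the sums. The difference of the two lines therefore tends to zero. In the limit,
\[
\langle\nabla_j\omega,z\rangle_{\mathsf H_+}=\langle\nabla_0\omega_j,z\rangle_{\mathsf H_+}.
\]
Thus $\nabla_j\omega=\nabla_0\omega_j$ for every $j$. Translating this identity shows that $\omega\in\mathsf C_+$.

Consequently $\Lambda_N(u)\to\langle\omega,u\rangle_{\mathsf H_+}=\langle\omega,\Pi_+u\rangle_{\mathsf H_+}$, whose absolute value is at most $\|\varphi\|_2\,\|\Pi_+u\|_{\mathsf H_+}$. \qed

\end{document}
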